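\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{{\rm PSH}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\ddc}{dd^c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Non-pluripolar Monge--Amp\`ere masses as asymptotic dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U05, 32W20, 32A25, 32L10}
\keywords{Non-pluripolar product, Singularity type, Bergman kernel, Weyl law}

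\begin{abstract}
We show that the non-pluripolar Monge--Amp\`ere mass of an arbitrary semipositive singular metric on a big line bundle is an asymptotic dimension. It counts the holomorphic sections whose weighted $L^2$ norm exceeds the unweighted one by at most an exponential factor. We also recover the non-pluripolar Monge--Amp\`ere measure and the singularity type envelope from these sections. Multiplier ideals give such a count only for $\mathcal I$-good metrics, by a theorem of Darvas--Xia.
\end{abstract}

\maketitle

\section{Introduction}

A basic link between pluripotential theory and algebraic geometry is that Monge--Amp\`ere masses count holomorphic sections. For a smooth positive metric on a line bundle, Tian~\cite{Tia90} and Bouche~\cite{Bch90} proved that the normalized Bergman measures converge to the Monge--Amp\`ere measure. Berman~\cite{Ber09} extended this to all smooth metrics on big line bundles, the limit being the Monge--Amp\`ere measure of an envelope. Counting formulas for singular metrics were obtained by Bonavero~\cite{Bon98} for analytic singularities and by Boucksom~\cite{Bou02} for minimal singularities.

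For a general singular metric one works with the non-pluripolar product of Boucksom, Eyssidieux, Guedj and Zeriahi~\cite{BEGZ10}. Its total mass is monotone in the singularity type~\cite{WN19}, and it underlies the relative pluripotential theory of Darvas--Di Nezza--Lu~\cite{DDL18,DDL25}. One would like to know what this mass counts. The usual candidate is the space of square integrable sections, which was studied by Ross--Witt Nystr\"om~\cite{RWN17} and, in full generality, by Darvas--Xia~\cite{DX24}. The latter authors proved that this space computes the mass of an envelope built from multiplier ideals. For a metric of positive mass, it gives the mass of the metric itself only if the metric is \emph{$\mathcal I$-good}; see also~\cite{Xia26}. The condition can fail already on the Riemann sphere, as Berman--Boucksom--Jonsson~\cite{BBJ21} observed. Beyond the $\mathcal I$-good case, we know of no earlier formula expressing the mass as an asymptotic dimension. In this paper we give one for every metric. The idea is to keep track of the size of the $L^2$ norms, and not only of their finiteness.

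To formulate the results, let $X$ be a connected projective manifold of dimension $n$ with a smooth volume form $dV$. Let $(L,h)$ and $(E,h_E)$ be holomorphic line bundles with smooth Hermitian metrics, where $L$ is big, and put $\theta=c_1(L,h)$. We use $\ddc=\frac{i}{2\pi}\partial\bar\partial$, so that $he^{-\varphi}$ has curvature $\theta_\varphi=\theta+\ddc\varphi$. For $\varphi\in\PSH(X,\theta)$ we write $\theta_\varphi^n$ for the non-pluripolar Monge--Amp\`ere measure.

Set $H_k=H^0(X,L^k\otimes E)$. For an upper semicontinuous (usc) function $\psi:X\to[-\infty,+\infty)$ and $s\in H_k$, put
\[
\|s\|_\psi^2=\int_X|s|^2e^{-k\psi}\,dV,\qquad H_k(\psi)=\{s\in H_k:\|s\|_\psi<+\infty\},
\]
where $|s|$ is measured with $h^k\otimes h_E$. Choose a basis $(s_j)$ of $H_k(\psi)$ that is orthonormal for $\|\cdot\|_0$ and orthogonal for $\|\cdot\|_\psi$. Define real numbers $\lambda_j$ and their counting function by
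\[
\|s_j\|^2_\psi=e^{k\lambda_j},\qquad N_k(\psi,t)=\#\{j:\lambda_j\le t\}.
\]
Both $s_j$ and $\lambda_j$ depend on $k$ and $\psi$. Finally, let $\psi_t$ be the largest $\theta$-psh function below $\min(\psi+t,0)$, with $\psi_t\equiv-\infty$ if there is none. Our first theorem is a Weyl law for the numbers $\lambda_j$.

\begin{theorem}\label{thm:weyl}
Let $\varphi\in\PSH(X,\theta)$. For every $t\in\R$,
\[
\int_{\{\varphi>-t\}}\theta_\varphi^n\ \le\ \liminf_{k\to+\infty}\frac{n!}{k^n}N_k(\varphi,t)\ \le\ \limsup_{k\to+\infty}\frac{n!}{k^n}N_k(\varphi,t)\ \le\ \int_X\theta_\varphi^n.
\]
For all $t$ outside a countable set, the limit exists and equals $\int_{\{\varphi_t=0\}}\theta^n$. In particular, as $t\to+\infty$ outside this set,
\begin{equation}\label{eq:main}
\int_X\theta_\varphi^n=\lim_{t\to+\infty}\ \lim_{k\to+\infty}\frac{n!}{k^n}N_k(\varphi,t).
\end{equation}
\end{theorem}

Taking the two limits in \eqref{eq:main} in the opposite order gives the volume computed in~\cite{DX24}. The difference is the density of the $\lambda_j$ that are finite but escape to $+\infty$; cf.\ Corollary~\ref{cor:gap}.

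For smooth positive metrics, the distribution of the $\lambda_j$ was found by Berndtsson~\cite{Brn18} in terms of Mabuchi geodesics. Berman--Freixas~\cite{BF14} and Darvas--Lu--Rubinstein~\cite{DLR20} quantized the energy and the $L^p$ distances for metrics of finite energy. Finski~\cite{Fin25} obtained a related law for the small eigenvalues of Toeplitz operators with bounded symbols. The metrics in these works have full mass. Theorem~\ref{thm:weyl} needs no assumption on the singularities, the energy or the mass.

The same sections also recover the measure $\theta_\varphi^n$ and the singularity type envelope $P_\theta[\varphi]=(\lim_{t\to+\infty}\varphi_t)^*$ of Ross--Witt Nystr\"om~\cite{RWN14}.

\begin{theorem}\label{thm:bergman}
Let $\varphi\in\PSH(X,\theta)$, and let $s_j,\lambda_j$ be associated with $\varphi$. There is a sequence $T_k\to+\infty$ such that the following statements hold for every sequence $t_k\to+\infty$ with $t_k\le T_k$.
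\begin{enumerate}
\item $\displaystyle\frac{n!}{k^n}N_k(\varphi,t_k)\to\int_X\theta_\varphi^n$.
\item $\displaystyle\frac{n!}{k^n}\sum_{\lambda_j\le t_k}\frac{|s_j|^2e^{-k\varphi}}{\|s_j\|^2_\varphi}\,dV\to\theta_\varphi^n$ weakly.
\item $\displaystyle\frac{n!}{k^n}\sum_{\lambda_j\le t_k}|s_j|^2\,dV\to\theta^n_{P_\theta[\varphi]}$ in total variation.
\item If $\int_X\theta_\varphi^n>0$, then $\displaystyle\frac1k\log\sum_{\lambda_j\le t_k}|s_j|^2\to P_\theta[\varphi]$ in $L^1(X)$.
\end{enumerate}
\end{theorem}

Statement (2) is a Tian--Bouche theorem for arbitrary singular weights. Statements (3) and (4) describe partial Bergman kernels that converge to the envelope $P_\theta[\varphi]$ itself, whereas those of~\cite{DX24} lead to the multiplier ideal envelope. The theorems concern classes of line bundles only, and they give no rate of convergence.

The main step is the lower bound of Theorem~\ref{thm:lower}. The measure $\theta^n_\varphi$ may be singular with respect to $dV$, so peak sections cannot detect it directly. We use the monotonicity of masses to transfer it to the contact set of an envelope with a smooth obstacle, without changing the singularity type. On that set we adapt Berman's peak section argument~\cite{Ber09} to a weight that need not be locally bounded.

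\section{Preliminaries}

We fix a K\"ahler form $\omega$ on $X$. In this section $\eta$ denotes a smooth closed real $(1,1)$-form whose class is big, and $\eta_u=\eta+\ddc u$.

\subsection{Non-pluripolar products}
The non-pluripolar product of closed positive $(1,1)$-currents is symmetric, multilinear and local in the plurifine topology, and it does not charge pluripolar sets~\cite{BEGZ10}. The first assertion below is due to Witt Nystr\"om~\cite{WN19}. A short proof by truncation is given in~\cite{DDP25}.

\begin{theorem}\label{thm:mono}
Let $u,v\in\PSH(X,\eta)$. If $u\le v+O(1)$, then $\int_X\eta_u^n\le\int_X\eta_v^n$. If $u=v+O(1)$, then
\begin{equation}\label{eq:comp}
\int_{\{u<v\}}\eta_v^n\le\int_{\{u<v\}}\eta_u^n.
\end{equation}
\end{theorem}

Inequality \eqref{eq:comp} is a standard consequence of the first assertion. Indeed, $\max(u,v-\varepsilon)$ has the same mass as $u$. By plurifine locality,
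\[
\int_{\{u<v-\varepsilon\}}\eta_v^n+\int_{\{u>v-\varepsilon\}}\eta_u^n\le\int_X\eta_u^n,
\]
and it remains to let $\varepsilon\to0^+$.

\begin{lemma}\label{lem:facts}
Let $u\in\PSH(X,\eta)$.
\begin{enumerate}
\item If $f$ is smooth and $u\le f$, then $\eta_f\ge0$ at every point of $\{u=f\}$, and
$\one_{\{u=f\}}\eta_u^n=\one_{\{u=f\}}\eta_f^n$.
\item If $u_j\in\PSH(X,\eta)$ converge to $u$ in capacity, and $\chi\ge0$ is bounded and quasi-continuous, then
$\liminf_j\int_X\chi\,\eta_{u_j}^n\ge\int_X\chi\,\eta_u^n$.
\item If $\int_X\eta_u^n>0$, there are $\varepsilon_0>0$ and $\rho\in\PSH(X,\eta)$ with $\rho\le u$ and $\eta_\rho\ge\varepsilon_0\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The positivity in (1) follows from the sub-mean value inequality on small discs. The equality of measures is the theorem of Di Nezza--Trapani~\cite{DT21}. For (2) see~\cite[Theorem 2.3]{DDL18} and~\cite{DDL25}. For (3) see~\cite[Proposition 3.6]{DX24}.
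\end{proof}

\subsection{Envelopes}
For $f:X\to[-\infty,+\infty)$ bounded from above, put
\[
P_\eta(f)=\big(\sup\{u\in\PSH(X,\eta):u\le f\}\big)^*.
\]
If $f$ is usc, then $P_\eta(f)\le f$ everywhere. In this notation $\psi_t=P_\theta(\min(\psi+t,0))$.

\begin{theorem}[{\cite{DDL25}}]\label{thm:env}
If $f$ is quasi-continuous and $P_\eta(f)\not\equiv-\infty$, then $P_\eta(f)\le f$ outside a pluripolar set, and $\eta^n_{P_\eta(f)}$ is carried by $\{P_\eta(f)=f\}$.
\end{theorem}

\begin{theorem}[{\cite{DDL18,DDL25}}]\label{thm:dom}
Let $\varphi\in\PSH(X,\theta)$ and $\phi=P_\theta[\varphi]$. Then $\int_X\theta_\phi^n=\int_X\theta_\varphi^n$. Suppose that this mass is positive, and that $u\le\phi$ is a $\theta$-psh function with the same mass. If $u=\phi$ almost everywhere for $\theta_u^n$, then $u=\phi$.
\end{theorem}

\subsection{Bergman kernels}
The Bergman function of a usc weight $\psi$ is
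\[
K_{k,\psi}(x)=\sup\{|s(x)|^2:s\in H_k,\ \|s\|_\psi\le1\}=\sum_je^{-k\lambda_j}|s_j(x)|^2.
\]
We recall Berman's local Morse inequalities.

\begin{lemma}[{\cite{Ber04}}]\label{lem:morse}
Let $f$ be smooth. There is $C_f>0$ such that
\begin{equation}\label{eq:mean}
|v(x)|^2e^{-kf(x)}\le C_fk^n\int_{B(x,k^{-1/2})}|v|^2e^{-kf}\,dV
\end{equation}
for every $x\in X$ and every holomorphic section $v$ of $L^k\otimes E$ on the ball $B(x,k^{-1/2})$. In particular, $K_{k,f}\le C_fk^ne^{kf}$ and $\dim H_k=O(k^n)$. Moreover, at every point of $X$,
\[
\limsup_{k\to+\infty}\frac{n!}{k^n}K_{k,f}\,e^{-kf}\,dV\le\one_{\{\theta_f>0\}}\theta_f^n.
\]
\end{lemma}

We also need the $L^2$ estimates of H\"ormander and Demailly, and a special case of the semicontinuity theorem of Demailly--Koll\'ar.

\begin{lemma}[{\cite{Dem82}}]\label{lem:L2}
Suppose that $\theta_w\ge\varepsilon\omega$ with $\varepsilon>0$. There is $C>0$ with the following property for all large $k$. Every $\bar\partial$-closed $(0,1)$-form $\alpha$ with values in $L^k\otimes E$ and $\|\alpha\|_w<+\infty$ can be written as $\alpha=\bar\partial v$, with $\|v\|_w^2\le Ck^{-1}\|\alpha\|_w^2$.
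\end{lemma}

\begin{lemma}[{\cite[Main Theorem 0.2]{DK01}}]\label{lem:DK}
If psh functions $g_k$ on a ball converge in $L^1_{\rm loc}$ to a smooth function $g$, then $e^{-g_k}\to e^{-g}$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{definition}
For $\psi$ usc and $f$ smooth, let $d_k(\psi,f)$ be the largest dimension of a subspace of $H_k$ on which $\|s\|_\psi\le\|s\|_f$.
\end{definition}

The number $d_k(\psi,f)$ is nondecreasing in $\psi$. By the min-max principle,
\begin{equation}\label{eq:minmax}
N_k(\psi,t)=d_k(\psi,-t).
\end{equation}

\section{Proof of main theorems}

We begin with weights of strictly positive curvature that touch a smooth function from below. The weight may have a dense set of poles. Lemma~\ref{lem:DK} takes the place of the $C^{1,1}$ regularity used in~\cite{Ber09}.

\begin{proposition}\label{prop:peak}
Let $f$ be smooth, and let $w\le f$ be a $\theta$-psh function with $\theta_w\ge\varepsilon\omega$ for some $\varepsilon>0$. Then, for every $\delta>0$,
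\[
\liminf_{k\to+\infty}\frac{n!}{k^n}\,d_k(w+\delta,f)\ge\int_{\{w=f\}}\theta_f^n.
\]
\end{proposition}

\begin{proof}
{\bf Step 1:} We show that at every Lebesgue density point $x$ of the closed set $\{w=f\}$,
\begin{equation}\label{eq:peak}
\liminf_{k\to+\infty}\frac{n!}{k^n}K_{k,w}(x)\,e^{-kf(x)}\,dV\ge\theta_f^n(x).
\end{equation}

Since $w-f$ has a maximum at $x$, we have $\theta_f(x)\ge\varepsilon\omega(x)$. Choose coordinates $z$ centered at $x$ in which $dV$ agrees with the Lebesgue measure $d\ell$ at $x$ and $\theta_f(x)$ is diagonal. Choose holomorphic frames $e_L$ and $e_E$ with $|e_E(x)|=1$ and
\[
|e_L|^2_h\,e^{-f}=e^{-q(z)+O(|z|^3)},\qquad q(z)=\sum_{i=1}^na_i|z_i|^2,\quad a_i>0.
\]
Put $I=\int_{\mathbb C^n}e^{-q}\,d\ell=\pi^n/(a_1\cdots a_n)$. Then $\theta_f^n(x)=n!\,I^{-1}dV$.

Consider the rescaled functions $g_k(\zeta)=k\,(w-f)(\zeta/\sqrt k)\le0$. There is a constant $A$, independent of $k$, such that $g_k+A|\zeta|^2$ is psh. Since $x$ is a density point, $g_k\to0$ in measure on every ball. By the compactness theorem for psh functions, $g_k\to0$ in $L^1_{\rm loc}$. Lemma~\ref{lem:DK} then gives
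\begin{equation}\label{eq:exp}
e^{-g_k}\to1\quad\text{in }L^1_{\rm loc}(\mathbb C^n).
\end{equation}

For $R$ large, let $0\le\chi_R\le1$ be a cutoff equal to $1$ on $\{|\zeta|\le R\}$ and supported in $\{|\zeta|<R+1\}$, with gradient bounded independently of $R$. Set
\[
\sigma=\chi_R(\sqrt k\,z)\,e_L^k\otimes e_E,\qquad \tau_R=\int_{\{|\zeta|\ge R\}}e^{-q}\,d\ell.
\]
Changing variables and using \eqref{eq:exp}, we obtain
\[
\|\sigma\|_w^2\le k^{-n}(I+o(1)),\qquad \|\bar\partial\sigma\|_w^2\le Ck^{1-n}(\tau_R+o(1)).
\]
Here and below, $C$ is independent of $k$ and $R$, and $o(1)\to0$ as $k\to+\infty$ with $R$ fixed. Lemma~\ref{lem:L2} provides $v$ with $\bar\partial v=\bar\partial\sigma$ and $\|v\|_w^2\le Ck^{-n}(\tau_R+o(1))$. This section is holomorphic on $\{|z|<R/\sqrt k\}$, and $\|v\|_f\le\|v\|_w$ because $w\le f$. By \eqref{eq:mean},
\[
|v(x)|^2e^{-kf(x)}\le C(\tau_R+o(1)).
\]
Hence $s=\sigma-v\in H_k$ satisfies
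\[
|s(x)|\,e^{-kf(x)/2}\ge1-C\sqrt{\tau_R}-o(1),\qquad \|s\|_w\le k^{-n/2}\big(\sqrt I+C\sqrt{\tau_R}+o(1)\big).
\]
Letting $k\to+\infty$ and then $R\to+\infty$ proves \eqref{eq:peak}.

\smallskip
\noindent{\bf Step 2:} We pass from the kernel to the dimension.

Take a basis $(\sigma_j)$ of $H_k(w)$ that is orthonormal for $\|\cdot\|_f$ and orthogonal for $\|\cdot\|_w$, and put $\mu_j=\|\sigma_j\|_w^2\ge1$. Exactly $d_k(w+\delta,f)$ of the $\mu_j$ are at most $e^{k\delta}$. Therefore
\[
\int_XK_{k,w}\,e^{-kf}\,dV=\sum_j\mu_j^{-1}\le d_k(w+\delta,f)+e^{-k\delta}\dim H_k.
\]
The last term tends to $0$. Almost every point of $\{w=f\}$ is a density point, so the result follows from \eqref{eq:peak} and Fatou's lemma.
\end{proof}

Next we remove the strict positivity and the contact condition.

\begin{theorem}\label{thm:lower}
For every $u\in\PSH(X,\theta)$ and every smooth function $f$,
\[
\liminf_{k\to+\infty}\frac{n!}{k^n}\,d_k(u,f)\ge\int_{\{u>f\}}\theta_u^n.
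\]
\end{theorem}

\begin{proof}
We may assume that $\int_X\theta_u^n>0$. Take $\rho\le u$ with $\theta_\rho\ge\varepsilon_0\omega$, as in Lemma~\ref{lem:facts}(3). For $0<\delta<1$, put
\[
v=(1-\delta)u+\delta\rho\le u,\qquad \eta=\theta-\tfrac12\delta\varepsilon_0\,\omega.
\]
Then $\eta_v=(1-\delta)\theta_u+\delta(\theta_\rho-\tfrac12\varepsilon_0\omega)$ is a K\"ahler current. Thus the class of $\eta$ is big, and multilinearity gives
\begin{equation}\label{eq:multi}
\eta_v^n\ge(1-\delta)^n\theta_u^n.
\end{equation}

Let $w=P_\eta(\min(f,v-\delta))$. The function $v-C$ is a competitor in this envelope for $C$ large. Hence $v-C\le w\le v-\delta$, and \eqref{eq:comp} applies to $w$ and $v-\delta$. By Theorem~\ref{thm:env}, the restriction of $\eta_w^n$ to $\{w<v-\delta\}$ is carried by $\{w=f\}$. Since $w\le f$, we also have $\{v>f+\delta\}\subset\{w<v-\delta\}$. It follows that
\begin{equation}\label{eq:transfer}
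\int_{\{v>f+\delta\}}\eta_v^n\le\int_{\{w<v-\delta\}}\eta_w^n\le\int_{\{w=f\}}\eta_w^n=\int_{\{w=f\}}\eta_f^n\le\int_{\{w=f\}}\theta_f^n.
\end{equation}
In the last two steps we used Lemma~\ref{lem:facts}(1), which also gives $0\le\eta_f\le\theta_f$ on $\{w=f\}$.

Now $\theta_w\ge\frac12\delta\varepsilon_0\omega$ and $w+\delta\le u$. Combining Proposition~\ref{prop:peak} with \eqref{eq:multi} and \eqref{eq:transfer}, we get
\[
\liminf_{k\to+\infty}\frac{n!}{k^n}d_k(u,f)\ge\liminf_{k\to+\infty}\frac{n!}{k^n}d_k(w+\delta,f)\ge(1-\delta)^n\int_{\{v>f+\delta\}}\theta_u^n.
\]
Every point of $\{u>f\}\cap\{\rho>-\infty\}$ lies in $\{v>f+\delta\}$ when $\delta$ is small, and $\theta_u^n$ does not charge $\{\rho=-\infty\}$. We conclude by Fatou's lemma, letting $\delta\to0^+$.
\end{proof}

We can now prove the Weyl law. It holds for every usc weight $\psi$. Write
\[
B_{k,t}=\sum_{\lambda_j\le t}|s_j|^2,\qquad m(\psi,t)=\int_{\{\psi_t=0\}}\theta^n.
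\]
The sets $\{\psi_t=0\}$ increase with $t$, and $\theta\ge0$ on them by Lemma~\ref{lem:facts}(1). Hence $m(\psi,\cdot)$ is nondecreasing.

\begin{theorem}\label{thm:usc}
Let $\psi$ be usc and $t\in\R$. Then
\begin{equation}\label{eq:decay}
\limsup_{k\to+\infty}\frac1k\log B_{k,t}\le\psi_t\quad\text{on }X,
\end{equation}
and, for every $t'<t$,
\begin{equation}\label{eq:sandwich}
m(\psi,t')\le\liminf_{k\to+\infty}\frac{n!}{k^n}N_k(\psi,t)\le\limsup_{k\to+\infty}\frac{n!}{k^n}N_k(\psi,t)\le m(\psi,t).
\end{equation}
If $m(\psi,\cdot)$ is continuous at $t$, then $\frac{n!}{k^n}B_{k,t}\,dV\to\one_{\{\psi_t=0\}}\theta^n$ in total variation.
\end{theorem}

\begin{proof}
{\bf Step 1:} We prove \eqref{eq:decay}.

Let $W$ be the span of the $s_j$ with $\lambda_j\le t$. Then $B_{k,t}(x)$ is the supremum of $|s(x)|^2$ over all $s\in W$ with $\|s\|_0\le1$. Choose smooth functions $f_i$ decreasing to $\min(\psi+t,0)$. For such a section $s$,
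\[
\|s\|^2_{f_i}\le\|s\|_0^2+e^{-kt}\|s\|^2_\psi\le2.
\]
Lemma~\ref{lem:morse} gives $B_{k,t}\le2C_{f_i}k^ne^{kf_i}$.

The function $u_k=\frac1k\log B_{k,t}$ is $(\theta+\frac1kc_1(E,h_E))$-psh or identically $-\infty$. Fix $x\in X$ and a subsequence along which $u_k(x)$ tends to its upper limit. After a further extraction, either $u_k\to-\infty$ uniformly, or $u_k$ converges in $L^1$ to some $u\in\PSH(X,\theta)$. In the first case there is nothing to prove. In the second case $u\le f_i$ for all $i$, so $u\le\psi_t$. Hartogs' lemma then yields $\limsup u_k(x)\le u(x)\le\psi_t(x)$.

\smallskip
\noindent{\bf Step 2:} We prove the upper bound in \eqref{eq:sandwich}.

Put $b_k=\frac{n!}{k^n}B_{k,t}$, and define $b$ by $b\,dV=\one_{\{\psi_t=0\}}\theta^n$. By \eqref{eq:decay}, $b_k\to0$ at every point of $\{\psi_t<0\}$. Since $B_{k,t}\le K_{k,0}$, Lemma~\ref{lem:morse} shows that the $b_k$ are uniformly bounded and that $\limsup b_k\le b$ on $\{\psi_t=0\}$. By dominated convergence,
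\begin{equation}\label{eq:pos}
\int_X(b_k-b)_+\,dV\to0.
\end{equation}
As $\int_Xb_k\,dV=\frac{n!}{k^n}N_k(\psi,t)$, the upper bound follows.

\smallskip
\noindent{\bf Step 3:} We prove the lower bound and the last assertion.

We may assume that $\psi_{t'}\not\equiv-\infty$. The function $u=\psi_{t'}-t'$ is $\theta$-psh, satisfies $u\le\psi$, and exceeds $-t$ on $\{\psi_{t'}=0\}$. By \eqref{eq:minmax}, Theorem~\ref{thm:lower} and Lemma~\ref{lem:facts}(1),
\[
\liminf_{k\to+\infty}\frac{n!}{k^n}N_k(\psi,t)\ge\int_{\{u>-t\}}\theta_u^n\ge\int_{\{\psi_{t'}=0\}}\theta^n_{\psi_{t'}}=m(\psi,t').
\]
At a continuity point $t$ we therefore have $\int_Xb_k\,dV\to\int_Xb\,dV$. Together with \eqref{eq:pos}, this gives $b_k\to b$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
The first inequality is Theorem~\ref{thm:lower} with $u=\varphi$ and $f=-t$. Since $\varphi_t\le\varphi+t$, Lemma~\ref{lem:facts}(1) and Theorem~\ref{thm:mono} give
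\[
m(\varphi,t)\le\int_X\theta_{\varphi_t}^n\le\int_X\theta_\varphi^n.
\]
The last inequality of the theorem now follows from \eqref{eq:sandwich}. So does the value of the limit at the continuity points of the monotone function $m(\varphi,\cdot)$. Finally, $\int_{\{\varphi>-t\}}\theta_\varphi^n\to\int_X\theta_\varphi^n$ as $t\to+\infty$, which proves \eqref{eq:main}.
\end{proof}

From now on we fix $\varphi\in\PSH(X,\theta)$ and put
\[
M=\int_X\theta_\varphi^n,\qquad \beta_k=\frac{n!}{k^n}K_{k,\varphi}\,e^{-k\varphi}dV,\qquad \beta_{k,t}=\frac{n!}{k^n}\sum_{\lambda_j\le t}e^{-k\lambda_j}|s_j|^2e^{-k\varphi}dV.
\]
The measure $\beta_{k,t}$ has mass $\frac{n!}{k^n}N_k(\varphi,t)$. The sections left out of $\beta_{k,t}$ are concentrated where $\varphi$ is very negative. Indeed, since $\|s_j\|_0=1$,
\begin{equation}\label{eq:high}
0\le(\beta_k-\beta_{k,t})(\{\varphi\ge-R\})\le\frac{n!}{k^n}\,e^{k(R-t)}\dim H_k\le Ce^{k(R-t)}.
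\end{equation}
For $R$ large, we choose a continuous function $\kappa_R:\R\to[0,1]$ with compact support in $[-R-1,+\infty)$ that equals $1$ on $[-R,\sup_X\varphi]$.

\begin{proposition}\label{prop:local}
Let $G$ be a continuous function with compact support on $X\times\R$. Put $g(x)=G(x,\varphi(x))$, with $g=0$ on $\{\varphi=-\infty\}$. Then
\[
\lim_{k\to+\infty}\int_Xg\,\beta_k=\int_Xg\,\theta_\varphi^n.
\]
\end{proposition}

\begin{proof}
We may assume that $0\le G\le1$. The function $g$ is bounded and quasi-continuous.

\smallskip
\noindent{\bf Step 1:} We show that $\liminf_k\int_Xg\,\beta_k\ge\int_Xg\,\theta_\varphi^n$.

Fix $0<\tau<\tau'$ and set
\[
U=\{g>\tau\},\qquad U'=\{g>\tau'\},\qquad \chi=\min\Big(1,\frac{(\tau'-g)_+}{\tau'-\tau}\Big).
\]
Then $\chi=1$ outside $U$ and $\chi=0$ on $U'$. For $\delta>0$, let $u=u_\delta=P_\theta(\varphi-\delta\chi)$, so that $\varphi-\delta\le u\le\varphi$. By Theorem~\ref{thm:env}, we have $u\le\varphi-\delta$ Lebesgue almost everywhere outside $U$, and $u=\varphi$ almost everywhere on $U'$ for $\theta_u^n$.

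Let $f_i$ be smooth functions decreasing to $\varphi$. By the last remark, the sets $\{u>f_i-\delta/2\}$ increase to a set that contains $\theta_u^n$-almost all of $U'$. Choose $i$ such that
\[
\int_{\{u>f_i-\delta/2\}}\theta_u^n\ge\theta_u^n(U')-\delta.
\]
Theorem~\ref{thm:lower} provides subspaces $A_k\subset H_k$ with $\liminf_k\frac{n!}{k^n}\dim A_k\ge\theta_u^n(U')-\delta$, on which
\[
\|s\|_\varphi^2\le\|s\|_u^2\le e^{k\delta/2}\|s\|^2_{f_i}\le e^{k\delta/2}\|s\|_\varphi^2.
\]
In particular $A_k\subset H_k(\varphi)$, and every $s\in A_k$ satisfies
\[
\int_{X\setminus U}|s|^2e^{-k\varphi}\,dV\le e^{-k\delta}\|s\|_u^2\le e^{-k\delta/2}\|s\|^2_\varphi.
\]
Summing over a $\|\cdot\|_\varphi$-orthonormal basis of $A_k$, we find $\beta_k(U)\ge(1-e^{-k\delta/2})\frac{n!}{k^n}\dim A_k$. Thus
\[
\liminf_{k\to+\infty}\beta_k(U)\ge\theta_{u_\delta}^n(U')-\delta.
\]

As $\delta\to0^+$, the functions $u_\delta$ converge to $\varphi$ in capacity. Apply Lemma~\ref{lem:facts}(2) to the functions $\min(1,p(g-\tau')_+)$ and let $p\to+\infty$. This gives $\liminf_{\delta\to0^+}\theta^n_{u_\delta}(U')\ge\theta_\varphi^n(U')$. Letting also $\tau'\searrow\tau$, we obtain
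\[
\liminf_{k\to+\infty}\beta_k(\{g>\tau\})\ge\theta_\varphi^n(\{g>\tau\}).
\]
It remains to integrate over $\tau>0$ and use Fatou's lemma.

\smallskip
\noindent{\bf Step 2:} We prove the reverse inequality.

By \eqref{eq:high} with $t=R+2$ and Theorem~\ref{thm:weyl}, we have $\limsup_k\int_X\kappa_R(\varphi)\,\beta_k\le M$. For $R$ large, $\kappa_R(\varphi)-g$ is nonnegative, and Step 1 applies to it. Hence
\[
\limsup_{k\to+\infty}\int_Xg\,\beta_k\le M-\int_X\big(\kappa_R(\varphi)-g\big)\,\theta_\varphi^n.
\]
The right-hand side tends to $\int_Xg\,\theta_\varphi^n$ as $R\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bergman}]
Write $\phi=P_\theta[\varphi]$. For each fixed $t$ we have $\limsup_k\frac{n!}{k^n}N_k(\varphi,t)\le M$. The functions $\frac1k\log B_{k,t}$ are uniformly bounded from above, and $\varphi_t\le\phi$. By \eqref{eq:decay} and dominated convergence, $\int_X(\frac1k\log B_{k,t}-\phi)_+\,dV\to0$. A diagonal argument gives a sequence $T_k\to+\infty$ such that
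\begin{equation}\label{eq:diag}
\limsup_{k\to+\infty}\frac{n!}{k^n}N_k(\varphi,t_k)\le M,\qquad \int_X\Big(\frac1k\log B_{k,t_k}-\phi\Big)_+dV\to0
\end{equation}
for $t_k=T_k$. Both quantities are monotone in $t_k$, so \eqref{eq:diag} holds whenever $t_k\le T_k$. Fix such a sequence with $t_k\to+\infty$.

Statement (1) follows from \eqref{eq:diag} and the first inequality of Theorem~\ref{thm:weyl}.

For (2), let $F$ be a continuous function on $X$. By \eqref{eq:high} and Proposition~\ref{prop:local},
\[
\int_XF\,\kappa_R(\varphi)\,\beta_{k,t_k}\to\int_XF\,\kappa_R(\varphi)\,\theta_\varphi^n.
\]
Taking $F=1$ and using (1), we see that $\int_X(1-\kappa_R(\varphi))\,\beta_{k,t_k}$ tends to $\int_X(1-\kappa_R(\varphi))\,\theta_\varphi^n$. This last quantity tends to $0$ as $R\to+\infty$, which proves (2).

For (3), put $D=\bigcup_t\{\varphi_t=0\}$. By Theorem~\ref{thm:weyl}, $\int_D\theta^n=\lim_{t\to+\infty}m(\varphi,t)=M$. Since $\phi\le0$ and $\phi=0$ on $D$, Lemma~\ref{lem:facts}(1) gives $\theta_\phi^n\ge\one_D\theta^n$. The two measures have the same mass by Theorem~\ref{thm:dom}, so
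\[
\theta_\phi^n=\one_D\theta^n.
\]
Let $t$ be a continuity point of $m(\varphi,\cdot)$. For $k$ large, the function $\frac{n!}{k^n}(B_{k,t_k}-B_{k,t})$ is nonnegative, and its integral tends to $M-m(\varphi,t)$. The positive measure $\theta_\phi^n-\one_{\{\varphi_t=0\}}\theta^n$ also has mass $M-m(\varphi,t)$. By Theorem~\ref{thm:usc}, the upper limit of the total variation of $\frac{n!}{k^n}B_{k,t_k}dV-\theta_\phi^n$ is at most $2(M-m(\varphi,t))$. Letting $t\to+\infty$ proves (3).

For (4), the set $D^+=D\cap\{\theta>0\}$ has positive Lebesgue measure because $M>0$. By (3), the functions $u_k=\frac1k\log B_{k,t_k}$ tend to $0$ in measure on $D^+$. Hence they form a relatively compact sequence in $L^1(X)$. Any cluster point $u$ is $\theta$-psh and vanishes almost everywhere on $D^+$, and $u\le\phi$ by \eqref{eq:diag}. Lemma~\ref{lem:facts}(1) gives $\theta_u^n\ge\one_D\theta^n$, while $\int_X\theta_u^n\le M$ by Theorem~\ref{thm:mono}. Therefore $\theta_u^n=\one_D\theta^n$, and $u=0=\phi$ almost everywhere for this measure. Theorem~\ref{thm:dom} shows that $u=\phi$.
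\end{proof}

We now compare our count with the one given by multiplier ideals. One has $H_k(\varphi)=H^0(X,L^k\otimes E\otimes\mathcal I(k\varphi))$, and the limit
\[
\vol(L,\varphi)=\lim_{k\to+\infty}\frac{n!}{k^n}\dim H_k(\varphi)
\]
exists by~\cite[Theorem 1.1]{DX24}.

\begin{corollary}\label{cor:gap}
The measures $\frac{n!}{k^n}\sum_j\delta_{\lambda_j}$ converge weakly on $[-\sup_X\varphi,+\infty]$ to
\[
dm(\varphi,\cdot)+\Big(\vol(L,\varphi)-\int_X\theta_\varphi^n\Big)\,\delta_{+\infty},
\]
where $dm(\varphi,\cdot)$ is the Stieltjes measure of $m(\varphi,\cdot)$ on $\R$. In particular, $\vol(L,\varphi)=\int_X\theta_\varphi^n$ if and only if no mass escapes to $+\infty$.
\end{corollary}

\begin{proof}
All the $\lambda_j$ are at least $-\sup_X\varphi$. The distribution functions converge to $m(\varphi,t)$ at every continuity point $t$, and $m(\varphi,t)\to\int_X\theta_\varphi^n$ as $t\to+\infty$. The total masses converge to $\vol(L,\varphi)$.
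\end{proof}

\begin{example}
The two limits in \eqref{eq:main} cannot be interchanged. We use the construction of~\cite{BBJ21}. Let $X=\mathbb P^1$, $L=\mathcal O(1)$ and $E=\mathcal O$, and let $\theta$ be the Fubini--Study form of area $1$. Choose a probability measure $\nu$ without atoms that is carried by a compact polar set. For $0\le a\le1$, define $\varphi$ by
\[
\theta+\ddc\varphi=a\nu+(1-a)\theta.
\]
All Lelong numbers of $\varphi$ vanish. Hence $H_k(\varphi)=H_k$ has dimension $k+1$, whatever the value of $a$. The non-pluripolar mass of $\varphi$ is $1-a$. By Corollary~\ref{cor:gap}, a proportion $a$ of the numbers $\lambda_j$ tends to $+\infty$.
\end{example}

Finally, imposing several norm conditions at once corresponds to taking a rooftop envelope.

\begin{corollary}
Let $\varphi^1,\dots,\varphi^r\in\PSH(X,\theta)$ and $\psi=\min(\varphi^1,\dots,\varphi^r)$. Then, as $t\to+\infty$ outside a countable set,
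\[
\lim_{t\to+\infty}\ \lim_{k\to+\infty}\frac{n!}{k^n}N_k(\psi,t)=\int_X\theta^n_{P_\theta(\psi)},
\]
where the right-hand side is $0$ if $P_\theta(\psi)\equiv-\infty$.
\end{corollary}

\begin{proof}
A $\theta$-psh function lies below $\psi+t$ exactly when it lies below $P_\theta(\psi)+t$. Thus $\psi_t=(P_\theta(\psi))_t$ for all $t$, and the claim follows from Theorems~\ref{thm:usc} and~\ref{thm:weyl}.
\end{proof}

\begin{thebibliography}{BEGZ10}

\bibitem[BBJ21]{BBJ21}
R.~J. Berman, S.~Boucksom, and M.~Jonsson.
\newblock A variational approach to the Yau--Tian--Donaldson conjecture.
\newblock {\em J. Amer. Math. Soc.}, 34(3):605--652, 2021.

\bibitem[Bch90]{Bch90}
T.~Bouche.
\newblock Convergence de la m\'etrique de Fubini--Study d'un fibr\'e lin\'eaire positif.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 40(1):117--130, 1990.

\bibitem[BEGZ10]{BEGZ10}
S.~Boucksom, P.~Eyssidieux, V.~Guedj, and A.~Zeriahi.
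\newblock Monge--Amp\`ere equations in big cohomology classes.
\newblock {\em Acta Math.}, 205(2):199--262, 2010.

\bibitem[Ber04]{Ber04}
R.~J. Berman.
\newblock Bergman kernels and local holomorphic Morse inequalities.
\newblock {\em Math. Z.}, 248(2):325--344, 2004.

\bibitem[Ber09]{Ber09}
R.~J. Berman.
\newblock Bergman kernels and equilibrium measures for line bundles over projective manifolds.
\newblock {\em Amer. J. Math.}, 131(5):1485--1524, 2009.

\bibitem[BF14]{BF14}
R.~J. Berman and G.~Freixas i Montplet.
\newblock An arithmetic Hilbert--Samuel theorem for singular hermitian line bundles and cusp forms.
\newblock {\em Compos. Math.}, 150(10):1703--1728, 2014.

\bibitem[Bon98]{Bon98}
L.~Bonavero.
\newblock In\'egalit\'es de Morse holomorphes singuli\`eres.
\newblock {\em J. Geom. Anal.}, 8(3):409--425, 1998.

\bibitem[Bou02]{Bou02}
S.~Boucksom.
\newblock On the volume of a line bundle.
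\newblock {\em Internat. J. Math.}, 13(10):1043--1063, 2002.

\bibitem[Brn18]{Brn18}
B.~Berndtsson.
\newblock Probability measures associated to geodesics in the space of K\"ahler metrics.
\newblock In {\em Algebraic and analytic microlocal analysis}, pages 395--419. Springer, 2018.

\bibitem[DDL18]{DDL18}
T.~Darvas, E.~Di~Nezza, and C.~H. Lu.
\newblock Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity.
\newblock {\em Anal. PDE}, 11(8):2049--2087, 2018.

\bibitem[DDL25]{DDL25}
T.~Darvas, E.~Di~Nezza, and C.~H. Lu.
\newblock Relative pluripotential theory on compact K\"ahler manifolds.
\newblock {\em Pure Appl. Math. Q.}, 21(3):1037--1118, 2025.

\bibitem[DDP25]{DDP25}
Q.-T. Dang, H.-S. Do, and H.~H. Pham.
\newblock Singularities vs non-pluripolar Monge--Amp\`ere masses.
\newblock arXiv preprint, March 2025.

\bibitem[Dem82]{Dem82}
J.-P. Demailly.
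\newblock Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 15(3):457--511, 1982.

\bibitem[DK01]{DK01}
J.-P. Demailly and J.~Koll\'ar.
\newblock Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 34(4):525--556, 2001.

\bibitem[DLR20]{DLR20}
T.~Darvas, C.~H. Lu, and Y.~A. Rubinstein.
\newblock Quantization in geometric pluripotential theory.
\newblock {\em Comm. Pure Appl. Math.}, 73(5):1100--1138, 2020.

\bibitem[DT21]{DT21}
E.~Di~Nezza and S.~Trapani.
\newblock Monge--Amp\`ere measures on contact sets.
\newblock {\em Math. Res. Lett.}, 28(5):1337--1352, 2021.

\bibitem[DX24]{DX24}
T.~Darvas and M.~Xia.
\newblock The volume of pseudoeffective line bundles and partial equilibrium.
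\newblock {\em Geom. Topol.}, 28(4):1957--1993, 2024.

\bibitem[Fin25]{Fin25}
S.~Finski.
\newblock Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry.
\newblock arXiv preprint, 2025.

\bibitem[RWN14]{RWN14}
J.~Ross and D.~Witt~Nystr\"om.
\newblock Analytic test configurations and geodesic rays.
\newblock {\em J. Symplectic Geom.}, 12(1):125--169, 2014.

\bibitem[RWN17]{RWN17}
J.~Ross and D.~Witt~Nystr\"om.
\newblock Envelopes of positive metrics with prescribed singularities.
\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 26(3):687--728, 2017.

\bibitem[Tia90]{Tia90}
G.~Tian.
\newblock On a set of polarized K\"ahler metrics on algebraic manifolds.
\newblock {\em J. Differential Geom.}, 32(1):99--130, 1990.

\bibitem[WN19]{WN19}
D.~Witt~Nystr\"om.
\newblock Monotonicity of non-pluripolar Monge--Amp\`ere masses.
\newblock {\em Indiana Univ. Math. J.}, 68(2):579--591, 2019.

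\bibitem[Xia26]{Xia26}
M.~Xia.
\newblock Singularities in global pluripotential theory.
\newblock arXiv:2611.33697, 2026.

\end{thebibliography}

\end{document}
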